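# Framed functions with sharp control of the Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliashberg and Mishachev proved that a framed function given near a closed subset of a foliated manifold extends to the whole manifold. We prove that the extension can be chosen leafwise C¹-close to any prescribed smooth extension f, with Hessian arbitrarily close to the segment joining the Hessian of f to its positive part. The segment cannot be shortened. It follows that the framed function theorem holds subject to a large class of second-order differential inequalities. For example, the space of framed exhausting strictly plurisubharmonic functions on a Stein manifold is weakly contractible. We also determine when a generic family can be C²-approximated by generalized Morse functions.

## 1. Introduction

### 1.1 Definitions

Let (W,𝓕) be a smooth foliated manifold without boundary, with leaves of dimension n ≥ 1 and codimension k. Fix a metric on T𝓕. All notions below are leafwise.

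For f ∈ C^∞(W), write df for the differential, Hf for the Riemannian Hessian and V(f) for the critical set. We regard Hf both as a quadratic form and as a self-adjoint operator, with the Hilbert–Schmidt norm.

A critical point is a *birth–death* point if ker Hf is a line on which the cubic differential is nonzero. Then λ⁺ denotes the unit kernel vector on which the cubic differential is positive. The function f is *generalized Morse* if each critical point is Morse or birth–death.

For w ∈ V(f), let ν(w) be the number of eigenvalues ≤ 0 of Hf(w). The sets V_j = {ν ≥ j} are closed. A *framing* of a generalized Morse function consists of continuous vector fields ξ^j along V_j, for 1 ≤ j ≤ n, such that:

- at each critical point, ξ¹,…,ξ^ν is an orthonormal basis of the nonpositive eigenspace;
- at each birth–death point, ξ^ν = λ⁺.

A *framed function* is a generalized Morse function together with a framing.

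### 1.2 Previous results

Igusa proved an h-principle for generalized Morse functions in a range of dimensions [I1]. Eliashberg and Mishachev removed the restriction on the range [EM1]. Igusa also showed that the space of framed functions on an n-manifold is (n−1)-connected [I2]. Its contractibility is due to Lurie [Lu, Theorem 3.4.7], with other proofs by Eliashberg–Mishachev [EM2], Galatius (unpublished) and Kupers [K]. The strongest form of the theorem (see [AIS, Appendix] for a recent account) is the following.

**Extension Theorem** [EM2, Theorem 1.1.1]. *A framed function defined near a closed set A ⊂ W agrees near A with a framed function on W.*

These results give no bounds on the derivatives of the function produced. The related simplification of caustics by Álvarez-Gavela [AG] is by C⁰-small Hamiltonian isotopies and gives no bound on Hessians either. So they do not apply to functions that must satisfy a second-order inequality, such as plurisubharmonicity.

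For such functions, genericity gives generalized Morse families only when there is at most one parameter. Cieliebak [C] notes that the generalized Morse requirement has been an obstacle to studying higher-dimensional families of Stein and Weinstein structures. He proposes a definition that drops the requirement.

### 1.3 New results

For a self-adjoint operator Q, let Q₊ be obtained by replacing its negative eigenvalues by 0. Put

$$Q_t=tQ+(1-t)Q_+,\qquad I(Q)=\{Q_t:0\le t\le 1\}.$$

For two functions f and g, define a function on W by

$$\rho(f,g)=|g-f|+|dg-df|+\operatorname{dist}\big(Hg,\,I(Hf)\big).$$

**Theorem A.** *Let f ∈ C^∞(W) be framed near a closed, possibly empty, set A. Let N be an open neighbourhood of V(f), and let ε: W → (0,∞) be continuous. Then there is a framed function g on W that agrees with f as a framed function near A, has supp(g−f) ⊂ N, and satisfies*

$$\rho(f,g)<\varepsilon .$$

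Forgetting the estimate gives the Extension Theorem. The estimate implies

$$Hf-\varepsilon<Hg<(Hf)_++\varepsilon,\qquad |Hg|<|Hf|+\varepsilon .$$

By interpolation, framed functions are therefore dense in the leafwise C^{1,θ} topology on compact sets, for every θ < 1. Derivatives transverse to the leaves are not controlled.

**Sharpness.** The range 0 ≤ t ≤ 1 cannot be replaced by t₀ ≤ t ≤ 1 for any t₀ > 0. In particular, C²-approximation fails. To see this, take f = −|z|²/2 on a nonorientable rank n vector bundle over the circle. A function with uniformly negative definite Hessian has exactly one critical point in each fibre, of index n. A framing of it would trivialize the bundle.

Next let 𝓡 be an open subset of the bundle of leafwise 2-jets. A function *solves* 𝓡 if its 2-jet lies in 𝓡 everywhere. Call 𝓡 *monotone* if, whenever it contains a critical jet (c,0,Q), it contains (c,0,Q′) for all Q′ ∈ I(Q). This holds whenever 𝓡 is preserved by adding positive semidefinite forms to the Hessians of critical jets.

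The *space* of functions of a given type on a manifold M means the representing space [MW, §2.4] of the sheaf that assigns to a manifold X the functions of that type on X×M, with leaves {x}×M.

**Theorem B.**

1. *Suppose f solves 𝓡, and (f(w),0,Q) ∈ 𝓡 for all w ∈ V(f) and Q ∈ I(Hf(w)). Then g in Theorem A can be chosen so that (1−s)f+sg solves 𝓡 for all s ∈ [0,1].*
2. *For a Riemannian manifold M and a monotone open 𝓡 ⊂ J²(M), the forgetful map from the space of framed solutions to the space of all solutions is a weak homotopy equivalence.*

The previously known contractibility theorem is the case 𝓡 = J²(M).

**Corollary C.**

1. *If an almost complex manifold has a strictly plurisubharmonic function, then its space of framed strictly plurisubharmonic functions is weakly contractible. The same holds for exhausting strictly plurisubharmonic functions on a Stein manifold. It also holds for strictly p-convex functions on a Riemannian manifold that has one.*
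2. *The space of framed functions on Mⁿ with ν ≤ p at all critical points is weakly equivalent to the space of all smooth functions with at least n−p positive Hessian eigenvalues at each critical point.*
3. *Every smooth bundle of Stein domains, over a base of any dimension, has a framed fibrewise strictly plurisubharmonic function with the boundary as its regular maximal level set.*
4. *Consider a smooth bundle of compact Liouville domains whose Liouville field is the gradient of a function φ for a smooth fibrewise metric. Assume the boundary is the regular maximal level set of φ. The critical points of φ may be arbitrary. Then the family is homotopic, rel boundary and through Weinstein structures in the sense of [C], to a family with framed Lyapunov function. The Liouville forms change by an arbitrarily C⁰-small amount.*

Here *strictly p-convex* means that the sum of the p smallest Hessian eigenvalues is positive. The families produced in (3) and (4) are Stein and Weinstein families in the original, generalized Morse, sense of [CE].

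Finally, Theorem A yields a criterion for true C²-approximation when framings are dropped.

**Theorem D.** *Suppose the set Σ of degenerate critical points of f is compact. If ker Hf is an orientable line bundle over Σ, then f is a leafwise C²-limit of generalized Morse functions. The converse holds if the 2-jet of f is transverse to the strata {df = 0, corank Hf = r}, which is a generic condition.*

### 1.4 Method

We use the Extension Theorem as an input. Near a critical point we split off the positive directions and apply it, with no control, in the remaining variables. We then multiply the result by a tiny constant. The main point is that this constant can be interpolated to 1 without creating critical points, and with a Hessian error independent of the constant (§3).

The local modifications are assembled in §4 by an induction on dimension modelled on Michael's selection theorem [Mic]. That raising negative eigenvalues removes the *formal* obstructions to framing is an observation of Igusa [I2].

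## 2. Preliminaries

### 2.1 The function ρ

The map Q ↦ Q₊ is the nearest-point projection onto a convex cone, so it is 1-Lipschitz. Hence each map Q ↦ Q_t is 1-Lipschitz. Also (Q_t)_s = Q_{st}. Thus

$$|Q''-Q_{st}|\le |Q''-Q'_s|+|Q'-Q_t|,$$

which gives

$$\rho(f,h)\le\rho(f,g)+\rho(g,h).\tag{1}$$

Moreover, ρ(f,g) is convex in g, and it is at most |g−f|+|dg−df|+|Hg−Hf|.

### 2.2 Flags

We need a version of framings that does not depend on the metric. For a generalized Morse function f, consider continuous oriented subbundles F^j ⊂ T𝓕|V_j of rank j, with F⁰ = 0 and F^{j−1} ⊂ F^j. Call F a *flag* of f if:

- at Morse points, Hf is negative definite on F^ν;
- at birth–death points, Hf is negative definite on F^{ν−1}, and F^ν = F^{ν−1} ⊕ ℝλ⁺ as oriented spaces.

A generalized Morse function with a flag is *flagged*. A flag is *straight* at a point if the negative definite subspace in this definition is the negative eigenspace. Straight flags are the same as framings: ξ^j is the positive unit normal of F^{j−1} in F^j.

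Flags given near two closed sets, and agreeing near their intersection, glue to a flag near the union. Giving a flag near a closed set X is the same as giving one near X ∩ V(f).

Let p and p₀ be the orthogonal projections onto the negative and the nonpositive eigenspace. Call F a *loose flag* if the two conditions above are replaced by:

- p₀ maps F^ν isomorphically onto the nonpositive eigenspace;
- at birth–death points, p maps F^{ν−1} isomorphically onto the negative eigenspace, and p₀F^ν = pF^{ν−1} ⊕ ℝλ⁺ as oriented spaces.

Every flag is a loose flag, because a negative definite subspace meets ker p trivially.

**Lemma 1.** *Let F be a loose flag and β: V(f) → [0,1] a continuous function. Suppose F satisfies the flag conditions wherever β > 0. Then there is a flag F′ that equals F where β = 1, is straight where β = 0, and is straight wherever F is.*

*Proof.* Put Q = Hf and Θ = β+(1−β)(Q₊−Q). Define F′^j = ΘF^j, except that at birth–death points we set F′^ν = ΘF^{ν−1} ⊕ ℝλ⁺.

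Where β > 0, the operator Θ is invertible and preserves eigenspaces. It also satisfies Θλ⁺ = βλ⁺ and Q(Θv) ≤ β²Q(v). Where β = 0, it maps F^{index} isomorphically onto the negative eigenspace. This proves all the pointwise assertions.

Continuity is clear except in one case: that of F′^ν at a birth–death point w with ν = ν(w), along Morse points w_i → w of index ν. Let L be a subsequential limit of F′^ν(w_i). Then L contains F′^{ν−1}(w), and Q(w) ≤ 0 on L. The nonnegative eigenspace at w has dimension n−ν+1, so it meets L nontrivially. Hence λ⁺ ∈ L, and L = F′^ν(w) up to orientation.

At w_i, the operator Θ commutes with p₀ and is positive definite on the image of p₀. So p₀F′^ν = p₀F^ν as oriented spaces. The same equality holds at w by the second loose flag condition. Since p₀(w_i) → p₀(w), the orientations of L and F′^ν(w) agree. ∎

**Lemma 2.**

(a) *It suffices to prove Theorem A with flags in place of framings.*

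(b) *The Extension Theorem holds for flagged functions.*

(c) *Let A ⊂ A′ be compact sets, and let f be flagged near A′. Suppose f′ equals f near A and is sufficiently C³-close to f on a fixed neighbourhood of A′. Then f′ has a flag near A′ that agrees with the given one near A.*

*Proof.* (a) Apply Lemma 1 to the resulting flag. Take β equal to 1 near A and supported in an open set where the flag is straight.

(b) Choose a closed neighbourhood A₁ of A inside the domain of the flagged function. By Lemma 1, make the flag straight near ∂A₁ without changing it near A. Apply the Extension Theorem relative to ∂A₁. Use the old function on A₁ and the new one outside A₁.

(c) Let ξ^j be the positive unit normal of F^{j−1} in F^j, and extend it continuously off V_j(f). We claim that, for f′ close to f, the spans of ξ¹,…,ξ^j form a loose flag of f′ on a compact neighbourhood of A′.

Suppose f_i → f in C³ and critical points w_i of f_i converge to w. If w is Morse, then w_i is eventually Morse of the same index. If w is birth–death and ν = ν(w), then w_i is eventually of one of three types:

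- Morse of index ν−1;
- Morse of index ν;
- birth–death with the same ν, and along such points λ⁺(w_i) → λ⁺(w).

In each case the relevant sums of eigenspaces converge. So the loose flag conditions at w imply those at w_i for large i. The claim follows by compactness. Now apply Lemma 1, with β = 1 near A and supported in an open set where f′ = f. ∎

### 2.3 Removing convex variables

Let g(b,x,y) be defined for (b,x) in an open subset of ℝ^k×ℝ^m and y in an open ball of ℝ^{n−m}. The leaves are b = const. Suppose that ∂²_y g > 0 and that ∂_y g = 0 has a solution y_g(b,x) for each (b,x). The solution is then unique and smooth. Put

$$\bar g(b,x)=g(b,x,y_g(b,x)),\qquad \iota(v)=(v,D_xy_g\,v),\qquad \operatorname{pr}(v,v')=v .$$

**Lemma 3.** *The critical points of g and ḡ correspond, and g is generalized Morse if and only if ḡ is. The map pr takes flags of g to flags of ḡ, and ι takes flags of ḡ to flags of g. If F is a flag of g and s: V(g) → [0,1] is continuous, then (s+(1−s)ι∘pr)F is a flag of g.*

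*Proof.* The critical points of g are the points of the graph of y_g lying over critical points of ḡ. At such a point,

$$Hg\big(\iota v+(0,v')\big)=H\bar g(v)+\partial_y^2g(v').$$

So the numbers ν agree, and ι identifies the kernels. The cubic differential of a kernel vector can be computed along any curve tangent to that vector. Hence ι also identifies the cubic differentials.

Each of the three linear maps in the statement does not increase the Hessian form, and takes λ⁺ to a positive multiple of λ⁺. Such a map is injective on F^ν and preserves the flag conditions. ∎

## 3. The local construction

The first lemma is a curve selection argument in the style of Milnor [Mil, §§3–4].

**Lemma 4.** *Let φ be real analytic near 0 ∈ ℝ^m, with φ(0) = 0 and an isolated critical point at 0. Then for all sufficiently small x ≠ 0,*

$$D\varphi(x)=\mu x\ \text{ with }\mu\in\mathbb R\quad\Longrightarrow\quad \mu\,\varphi(x)>0.\tag{$*$}$$

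*Proof.* The set of x ≠ 0 where (∗) fails is given by Dφ∧x = 0 and φ·⟨Dφ,x⟩ ≤ 0. It is semianalytic. Suppose it accumulates at 0. The curve selection lemma [Ło] then gives an analytic curve γ with γ(0) = 0 and γ(t) in this set for small t > 0.

Write Dφ(γ(t)) = μ(t)γ(t). For small t > 0, the function μ is continuous and nonzero, and (|γ|²)′ > 0. So (φ∘γ)′ = μ·(|γ|²)′/2 has the constant sign of μ. Then φ∘γ has that sign too, a contradiction. ∎

The equations in this proof also show that (∗), on a compact set not containing 0, is a C¹-open condition on φ.

From now on let Ω = ℝ^k×ℝⁿ, with any leafwise metric. The leaves are the fibres of the projection π: Ω → ℝ^k. For E ⊂ Ω and T ⊂ ℝ^k, write E_T = E ∩ π⁻¹(T). Distances and diameters in Ω are Euclidean.

**Lemma 5.** *Let f ∈ C^∞(Ω), w₀ = (b₀,z₀) and ε > 0. Suppose f(b₀,·) is real analytic near z₀ and has an isolated critical point there. Then there are open neighbourhoods E′ ⊂ E of w₀ with diam E < ε, and a number δ > 0, with the following property.*

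*Let O ⊂ π(E) be open, T ⊂ O compact and C ⊂ ℝ^k closed. Let g ∈ C^∞(E_O) satisfy ρ(f,g) < δ, equal f outside E′, and be flagged near E_{O∩C}. Then there is g′ ∈ C^∞(E_O) such that:*

(i) *ρ(f,g′) < ε, and g′−g has compact support in E_{O∖C};*

(ii) *V(g′) ∩ E_T is compact, and g′ has a flag near E_T that agrees with the flag of g near E_{T∩C}.*

We call E a *box* and E′ its *core*.

*Proof.* **Step 1: coordinates.** Subtract the constant f(w₀) from all functions. Choose affine coordinates z = (x,y) ∈ ℝ^m×ℝ^{n−m}, centred at z₀ and orthonormal at w₀, in which

$$Hf(w_0)=\operatorname{diag}(-S,P),\qquad S\ge0,\quad P>0.$$

Near w₀, solve ∂_y f = 0 for y = y_f(b,x), and put φ(b,x) = f(b,x,y_f(b,x)). The function φ(b₀,·) is analytic, vanishes at 0, and has an isolated critical point there.

By the Morse lemma with parameters (b,x), we can change the coordinate y so that

$$f=\varphi(b,x)+q(y),\qquad q(y)=\tfrac12\langle Py,y\rangle .$$

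Since D_x y_f = 0 at w₀, we can take the leafwise differential of this change at w₀ to be the identity.

Let D denote coordinate differentiation in (x,y). Put

$$I_0=\{\operatorname{diag}(-sS,P):0\le s\le1\},\qquad \sigma(g)=|g|+|Dg|+\operatorname{dist}(D^2g,I_0).$$

For 0 < c ≤ 1 let M_c = diag(√c, 1), in the same block form. The linear map X ↦ M_cXM_c is 1-Lipschitz and takes I₀ into itself. Therefore

$$\operatorname{dist}(M_cXM_c,I_0)\le\operatorname{dist}(X,I_0).\tag{2}$$

**Step 2: the box.** Both σ and ρ(f,·) are continuous functions on the bundle of leafwise 2-jets, proper over compact subsets of the base. They have the same zero set over w₀. By compactness, each is as small as we wish wherever the other is small enough and the base point is close enough to w₀.

We can therefore choose η > 0, and then a, δ > 0, such that the set {|b−b₀| < a, |x| < a, |y| < a} has diameter < ε and the following implications hold pointwise on it:

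$$\sigma(g)<8\eta\ \Rightarrow\ \rho(f,g)<\varepsilon\ \text{ and }\ \partial_y^2g>0;\qquad\quad \rho(f,g)<\delta\ \Rightarrow\ \sigma(g)<\eta.\tag{3}$$

In particular σ(f) < η there.

Fix a cutoff function τ(y) with values in [0,1], equal to 1 for |y| ≤ a/2 and compactly supported in {|y| < a}. For 0 < R < a, choose a smooth nonincreasing κ: [0,∞) → [0,1] such that:

- κ is supported in [0,R), and κ = 1 on [0,r] for some r > 0;
- s|κ′(s)|+s²|κ″(s)| ≤ R for all s.

For example, take κ(s) = κ₀(ℓ⁻¹ log(s/R)) with ℓ large, where κ₀ is nonincreasing, equals 1 on (−∞,−2], and equals 0 on [−1,∞). Put

$$\psi=\kappa(|x|)\,\tau(y),\qquad e=|\varphi||D\psi|+2|D\varphi||D\psi|+|\varphi||D^2\psi| .$$

At b = b₀ we have φ = O(|x|²) and Dφ = O(|x|). For 0 < |x| < R we have

$$D\psi=O(1+R/|x|),\qquad D^2\psi=O(1+R/|x|^2),$$

with constants independent of R. Hence sup e = O(R) at b = b₀.

Fix R so small that at b = b₀ we have e < η, and (∗) holds for 0 < |x| ≤ R. This also fixes κ and r. By compactness there is an open ball Λ about b₀, of radius < a, such that for all b ∈ Λ,

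$$e<\eta,\qquad\text{and }\varphi(b,\cdot)\text{ satisfies }(*)\text{ for } r/2\le|x|\le R.\tag{4}$$

Let B_R = {|x| < R}, and define

$$E=\Lambda\times B_R\times\{|y|<a\},\qquad E'=\Lambda\times\{|x|<r/2\}\times\{|y|<a/4\}.$$

**Step 3: an uncontrolled extension.** Let g be as in the statement, with flag F. By (3), σ(g) < η and ∂²_y g > 0. Since g = φ+q for |y| ≥ a/4, the minimizer y_g exists and |y_g| < a/4. If m = 0, all critical points are nondegenerate minima and we take g′ = g. Assume m ≥ 1.

The reduced function ḡ on O×B_R equals φ for |x| ≥ r/2. By (4) it has no critical points there. So V(g) → O is proper, and g is flagged on E_{O₁} for some open set O₁ with O∩C ⊂ O₁ ⊂ O. Choose C₁ ⊂ O₁, closed in O, with O∩C ⊂ int C₁.

By Lemma 3, pr F is a flag of ḡ near the closed subset

$$(C_1\times B_R)\cup\{|x|\ge r/2\}$$

of O×B_R. By Lemma 2(b) there is a flagged function G on O×B_R that agrees with (ḡ, pr F) near this subset.

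The compact set T∖int C₁ is disjoint from C. Choose smooth functions β₁, β: O → [0,1], compactly supported in O∖C, with β₁ = 1 near T∖int C₁ and β = 1 on supp β₁. Put

$$h(b,x)=\beta_1(b)\,(G-\bar g)(b,x).$$

This function has compact support and vanishes for |x| ≥ r/2.

**Step 4: the function g′.** Let u = g−f, extended by zero to all y ∈ ℝ^{n−m}. Extend g to all y as φ+q+u. The bound dist(D²g,I₀) < η persists, because D²f does not depend on y.

For 0 < t < 1, put c = c(b) = 1−(1−t)β(b), so that 0 < c ≤ 1. Define

$$\tilde g=q(y)+\big(1-(1-c)\psi\big)\varphi+c\,u\big(b,x,y/\sqrt c\,\big),\qquad g'=\tilde g+t\,\tau h .$$

Then g′−g is supported in the compact set supp β × supp ψ ⊂ E_{O∖C}.

We claim that σ(g̃) < 7η for every t. Evaluating σ(f) < η at y = 0 gives |φ|+|Dφ| < η. It follows that |q|+|Dq| < 2η. We also have |u|+|Du| < 2η, and the same bound holds for c·u(b,x,y/√c) because c ≤ 1. Hence

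$$|\tilde g|+|D\tilde g|<5\eta+|\varphi||D\psi| .$$

For second derivatives we use two open regions that cover E_O.

- On {|x| < r, |y| < a/2} we have g̃ = c·g(b,x,y/√c). Thus D²g̃ = M_c D²g(b,x,y/√c) M_c. By (2), this is within η of I₀.
- Where |x| > r/2 or |y| > a/4, the u-term vanishes. Put c′ = 1−(1−c)ψ ∈ (0,1]. Then D²g̃ differs from M_{c′} D²f M_{c′} by at most 2|Dφ||Dψ|+|φ||D²ψ|. By (2), the matrix M_{c′} D²f M_{c′} is within η of I₀.

So σ(g̃) < 6η+e < 7η, as claimed.

The compactly supported function τh does not depend on t. We can therefore fix t so small that σ(g′) < 8η. By (3), assertion (i) holds and ∂²_y g′ > 0.

**Step 5: the critical points of g′.** Put χ(b,x) = 1−(1−c)κ(|x|). For |y| < a/2,

$$g'=c\,g\big(b,x,y/\sqrt c\,\big)+(\chi-c)\varphi+th .$$

The last two terms do not depend on y, so y_{g′} = √c·y_g. Wherever χ ≠ c we have |x| > r, and there ḡ = φ. Hence

$$\overline{g'}=c\bar g+(\chi-c)\varphi+th=\chi\bar g+th.\tag{5}$$

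For |x| ≥ r/2, this function equals χφ. The factor χ is positive and nondecreasing in |x|. At a critical point of χφ we would therefore have Dφ = μx with μφ ≤ 0, contrary to (4). So all critical points have |x| < r/2, and V(g′) ∩ E_T is compact.

Let O₂ = int C₁ ∪ int{β₁ = 1}, an open neighbourhood of T. We claim that

$$\overline{g'}=c\,G\qquad\text{on }O_2\times\{|x|<r\}.$$

On this set χ = c. Over int C₁ we have G = ḡ and h = 0, so (5) gives the claim. Where β₁ = 1 we have c = t, and (5) equals tḡ+t(G−ḡ) = tG.

Since c is positive and constant on leaves, the flag of G is a flag of the reduced function (5) over O₂. By Lemma 3 it lifts to a flag of g′ on E_{O₂}.

Over the open set O₃ = int C₁∖supp β, which contains O∩C, we have g′ = g, and the lifted flag is ι pr F. Choose a continuous s: O → [0,1], supported in O₃ and equal to 1 near O∩C. Over O₃, replace the lifted flag by (s+(1−s)ι∘pr)F. By Lemma 3 the result is a flag, and it equals F near E_{O∩C}. This proves (ii). ∎

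## 4. Proof of Theorem A

For X ⊂ Ω, let X[r] be its closed r-neighbourhood, with ∅[r] = ∅.

**Proposition 6.** *Let A, K ⊂ Ω be compact, let f ∈ C^∞(Ω) be flagged near A, and let ε > 0. Then there is g ∈ C^∞(Ω) with ρ(f,g) < ε and supp(g−f) ⊂ K[1]∖A, together with a flag of g near K that agrees with the given flag near A∩K.*

*Proof.* **Step 1: polynomial approximation.** Choose 0 < α < 1/4 such that f is flagged near A[3α]. Put

$$L=\{w\in K[3\alpha]:\operatorname{dist}(w,A)\ge\alpha\}.$$

Let θ be a cutoff function equal to 1 near L and supported in K[4α]∖A. Approximate f in C³ on K[4α] by a polynomial p₁(b,z). Put

$$p_2=p_1+\zeta\sum_i z_i^{\,d},$$

where d > max(1, deg p₁) and ζ > 0 is small. For each b, the algebra ℝ[z]/(∂_z p₂(b,·)) is spanned by the monomials with all exponents less than d−1. So p₂(b,·) has finitely many critical points.

By Lemma 2(c) and (1), we may replace f by f+θ(p₂−f) and ε by ε/2. Now f is flagged near A[3α], and the compact set

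$$Z=V(f)\cap L$$

meets each leaf in a finite set. Lemma 5 applies at every point of Z.

**Step 2: tolerances.** Put γ = α/(k+1), α_j = 3α−jγ and B = π(K[3α]). We choose numbers δ_j and finite open covers 𝒰_j of B by downward induction, starting from δ_{k+1} = min(ε,α).

Suppose δ_{j+1} has been chosen, and let b ∈ B. Apply Lemma 5 at each point of Z over b. Use a tolerance less than min(δ_{j+1},γ), and small enough that the resulting boxes are pairwise disjoint.

Choose δ(b) > 0 no larger than any of the resulting numbers δ. Choose an open neighbourhood Λ(b) of b contained in the projection of each of these boxes. Since Z is compact, we can take both so small that

$$Z[\delta(b)]_{\Lambda(b)}\ \text{ lies in the union of the cores of these boxes.}\tag{6}$$

If Z has no point over b, there are no boxes, and (6) says that this set is empty. Let 𝒰_j be a finite cover of B by sets Λ(b). Let δ_j be the minimum of δ_{j+1} and the corresponding finitely many δ(b).

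Next cover B by finite families 𝒯₀,…,𝒯_k of compact sets, such that the members of 𝒯_j are pairwise disjoint and each lies in a member of 𝒰_j. To do this, take a sufficiently fine triangulation of ℝ^k. Let 𝒯_j consist of the nonempty intersections of B with the closed stars, in the second barycentric subdivision, of the barycentres of the j-simplices.

Let C_j be the union of all members of 𝒯₀,…,𝒯_{j−1}. Thus C₀ = ∅ and C_{k+1} = B.

**Step 3: upward induction.** We construct g₀ = f, g₁, …, g_{k+1} such that:

(a_j) ρ(f,g_j) < δ_j and supp(g_j−f) ⊂ Z[δ_j];

(b_j) g_j is flagged near X_j = A[α_j] ∪ K[α_j]_{C_j}, and agrees with f as a flagged function near A[α_j].

Suppose g_j is given. For each T ∈ 𝒯_j, choose Λ(b) ∈ 𝒰_j containing T, and call the boxes chosen for this b the *boxes of T*. Choose pairwise disjoint open sets O(T) with T ⊂ O(T) ⊂ Λ(b).

Call a box of T *active* if it meets K[α_{j+1}] and is not contained in A[α_j]. Boxes have diameter < γ. So an active box lies in K[α_j] and is disjoint from A[α_{j+1}].

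For each T and each active box E of T, apply Lemma 5 to g_j with O = O(T) and C = C_j. Its hypotheses follow from (a_j), (b_j), (6) and the disjointness of the boxes of T. The modifications have disjoint compact supports, so together they define g_{j+1}. Each box contains a point of Z and has diameter < δ_{j+1}, so (a_{j+1}) holds.

To prove (b_{j+1}), consider the compact sets

$$X'=A[\alpha_{j+1}]\ \cup\ K[\alpha_j]_{C_j}\ \cup\ \bigcup_{T\in\mathcal T_j}\Big(A[\alpha_j]_T\setminus\bigcup\{\text{active boxes of }T\}\Big),$$

$$X''=\bigcup_{T\in\mathcal T_j}\ \ \bigcup_{E\text{ an active box of }T}V(g_{j+1})\cap E_T .$$

The set X′ lies in X_j and is disjoint from supp(g_{j+1}−g_j). So the old flag is a flag of g_{j+1} near X′. Lemma 5 supplies a flag near X″. The intersection X′∩X″ lies over C_j, so the two flags agree near it, and they glue.

It remains to show that every critical point w ∈ X_{j+1} of g_{j+1} lies in X′∪X″. Suppose it does not. Then w ∈ K[α_{j+1}]_T for some T ∈ 𝒯_j, the point w lies in no active box of T, and w ∉ A[α_j]. In particular w ∈ L, and g_{j+1} = g_j near w.

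Either w ∈ supp(g_j−f), or w is a critical point of f and hence lies in Z. In both cases w ∈ Z[δ_j]. By (6), w lies in a box of T. Since w ∈ K[α_{j+1}]∖A[α_j], that box is active. This contradiction proves (b_{j+1}).

Finally X_{k+1} = A[2α] ∪ K[2α], and Z[δ_{k+1}] ⊂ K[4α]. So g = g_{k+1} is as required. ∎

*Proof of Theorem A.* By Lemma 2(a) we may work with flags. The function f has no critical points near the closed set W∖N, so we may add this set to A.

Cover W by the interiors of compact sets K₁, K₂, …, each contained in a foliation chart diffeomorphic to Ω. Put A_i = A∪K₁∪…∪K_i and f₀ = f.

Suppose f_{i−1} is flagged near A_{i−1}. In the i-th chart, apply Proposition 6 to the compact sets A_{i−1}∩K_i[1] and K_i. Use the tolerance 2^{−i} min_{K_i[1]} ε. We obtain a function f_i on W, flagged near A_i, with ρ(f_{i−1},f_i) < 2^{−i}ε. It agrees with f_{i−1} as a flagged function near A_{i−1}.

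On int K_i, neither the function nor its flag changes after step i. So the sequence defines a flagged function g on W, which agrees with f as a flagged function near A. By (1), ρ(f,g) < ε. ∎

## 5. Differential inequalities

*Proof of Theorem B.* (1) Consider the set of w such that (f(w),df(w),Q) ∈ 𝓡 for all Q ∈ I(Hf(w)). It is open and contains V(f). Shrink N so that its closure lies in this set. Then shrink ε so that, over the closure of N, every jet at ρ-distance less than ε from the jet of f lies in 𝓡. Apply Theorem A and use the convexity of ρ(f,·).

(2) We use the criterion of [MW, Proposition 2.18]. A map of sheaves on manifolds is a weak equivalence if it is surjective on concordance classes over every manifold X, relative to every germ of the source sheaf along a closed subset of X.

So let a family of solutions over X be framed over a neighbourhood of a closed set. Choose a closed neighbourhood X₀ of that set inside this neighbourhood. Apply (1) with W = X×M and A = X₀×M. The linear homotopy, reparametrized to be constant near its ends, is the required relative concordance. ∎

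*Proof of Corollary C.* (1) At a critical jet, strict plurisubharmonicity says that Q(v)+Q(Jv) > 0 for v ≠ 0. This condition and strict p-convexity are both preserved by increasing Q, so Theorem B(2) applies. In both cases the solutions form a nonempty convex set, so their space is weakly contractible.

A family is called exhausting if it is proper and bounded below over each compact set of parameters. This is again a convex condition. It is preserved by our homotopies if we take ε ≤ 1, so the same proof applies.

(2) The number of positive eigenvalues is constant along I(Q). So the relation is open and monotone, and Theorem B(2) applies.

(3) Each fibre has a strictly plurisubharmonic function that is negative in the interior and has the boundary as its regular zero set. Using a local trivialization, it remains such a function on nearby fibres. A partition of unity on the base gives a global function f of this kind. Apply Theorem B(1) to the interiors of the fibres, with ε < |f| and with A a closed collar containing no critical points.

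(4) We change the Liouville form by the formula used in [C] for C²-small perturbations. Our perturbation is not C²-small, and we use the exact shape of I(Q) instead.

Let ω be the fibrewise symplectic form. For a function ψ, define an operator Γ_ψ by

$$d(i_{\nabla\psi}\omega)=\omega(\Gamma_\psi\,\cdot,\cdot).$$

It depends continuously on the 2-jet of ψ, and Γ_φ = 1. Let 𝓡 be the open relation ⟨Γ_ψ v,v⟩ > 0 for all v ≠ 0. At a critical jet with Hessian Q,

$$d(i_{\nabla\psi}\omega)(v,v')=\omega(Qv,v')+\omega(v,Qv').$$

Take Q = Hφ(w) with w ∈ V(φ). Since Γ_φ = 1, the eigenspaces of Q for eigenvalues μ and μ′ are ω-orthogonal unless μ+μ′ = 1.

The operator Q_t acts on the μ-eigenspace by ℓ(μ) = max(μ,tμ) ≥ μ. So for the critical jet with Hessian Q_t, the operator Γ acts on that eigenspace by

$$\ell(\mu)+\ell(1-\mu)\ge1 .$$

The eigenspaces are orthogonal for the metric, so this jet lies in 𝓡.

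Theorem B(1), applied relative to a collar, gives solutions φ_s with φ₀ = φ and φ₁ framed. For small ε the boundary remains their maximal level set. The forms i_{∇φ_s}ω are C⁰-close to the original Liouville form. Their differentials are symplectic because Γ_{φ_s} is invertible. Their Liouville fields are X_s = Γ_{φ_s}^{-1}∇φ_s, and so

$$d\varphi_s=\langle\Gamma_{\varphi_s}X_s,\cdot\rangle .$$

The tensor ⟨Γ_{φ_s}·,·⟩ is smooth and positive, so this is the gradient-like condition of [C]. ∎

## 6. Proof of Theorem D

Write λ = ker Hf along Σ.

**Sufficiency.** Since λ is orientable, there is a smooth cooriented hyperplane field Π ⊂ T𝓕 near Σ that is transverse to λ. The form Hf is nondegenerate on Π along Σ. So near Σ the set Y = {df|_Π = 0} is a (k+1)-dimensional submanifold transverse to Π. The foliation 𝓕 induces an oriented foliation of Y by curves.

After shrinking Y about Σ, the leafwise exponential map of Π gives a tubular neighbourhood p: U → Y whose fibres lie in leaves. We take it so thin that f has exactly one critical point on each fibre, nondegenerate and at the centre. By the Morse lemma with parameters, for any h ∈ C^∞(Y), the critical points of f+h∘p in U are those of f|_Y+h. They have the same corank and the same cubic differential.

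In particular, H(f|_Y) vanishes on Σ, and f|_Y is Morse away from Σ. There it is framed by the orientation of the curves.

Fix a compact neighbourhood Y₀ of Σ in Y and a function τ ∈ C_c^∞(U) equal to 1 near Y₀. Given ε > 0, choose an open neighbourhood of Σ inside Y₀ on which |H(f|_Y)| < ε. Apply Theorem A to f|_Y, relative to the complement of this neighbourhood. We obtain h supported in Y₀ such that f|_Y+h is generalized Morse and

$$|h|+|dh|+|Hh|<2\varepsilon .$$

Put g = f+τ·(h∘p). Since p takes leaves to leaves, g → f in the leafwise C² norm as ε → 0.

The function g is generalized Morse on int{τ = 1}. Outside the compact set supp τ ∩ p⁻¹(Y₀), it equals f and is Morse. What remains is a fixed compact subset of U∖Y, on which df ≠ 0. For small ε, g has no critical points there. So g is generalized Morse.

**Necessity.** Assume the transversality condition. Suppose first that f has a critical point of corank r ≥ 2. A transverse intersection of a map with a submanifold persists under C⁰-small perturbations, by the local degree. Applied to the 2-jet of f, this shows that every leafwise C²-close function also has a critical point of corank r. So if f can be approximated, the corank along Σ is 1.

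Then Σ is a closed manifold, cut out transversely by the section s(f) = (df, det Hf) of T\*𝓕 ⊕ ℝ. Let p: U → Σ be a closed tubular neighbourhood in W, and extend λ to a line subbundle of T𝓕 over U.

Let g be generalized Morse and sufficiently C²-close to f. The zeros of s(g) in U lie close to Σ, and at each of them ker Hg is a line close to λ. These lines are oriented by the cubic differential. So λ is orientable on a neighbourhood of the zero set of s(g) in U.

Perturb s(g) slightly to a transverse section whose zero set Σ′ lies in that neighbourhood. The linear homotopy from this section to s(f) has no zeros on ∂U. Hence p_\*[Σ′] = [Σ] in homology mod 2. By Poincaré duality, the map

$$p^*:H^1(\Sigma;\mathbb Z/2)\to H^1(\Sigma';\mathbb Z/2)$$

is injective. It sends w₁(λ) to 0, so λ is orientable over Σ. ∎

## References

[AG] D. Álvarez-Gavela, *The simplification of singularities of Lagrangian and Legendrian fronts*, Invent. Math. 214 (2018); arXiv:1605.07259.

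[AIS] D. Álvarez-Gavela, K. Igusa, M. Sullivan, *Legendrian and Lagrangian higher torsion*, arXiv:2603.28007.

[C] K. Cieliebak, *A note on gradient-like vector fields*, arXiv:2406.02985.

[CE] K. Cieliebak, Y. Eliashberg, *From Stein to Weinstein and Back*, AMS Colloquium Publications 59, 2012.

[EM1] Y. Eliashberg, N. Mishachev, *Wrinkling of smooth mappings II. Wrinkling of embeddings and K. Igusa's theorem*, Topology 39 (2000).

[EM2] Y. Eliashberg, N. Mishachev, *The space of framed functions is contractible*, arXiv:1108.1000.

[I1] K. Igusa, *Higher singularities of smooth functions are unnecessary*, Ann. of Math. 119 (1984).

[I2] K. Igusa, *The space of framed functions*, Trans. Amer. Math. Soc. 301 (1987), 431–477.

[K] A. Kupers, *Three applications of delooping to h-principles*, arXiv:1701.06788.

[Ło] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.

[Lu] J. Lurie, *On the classification of topological field theories*, Current Developments in Mathematics 2008.

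[MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).

[Mic] E. Michael, *Continuous selections II*, Ann. of Math. 64 (1956).

[Mil] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, 1968.
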